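\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sB}{\mathsf{B}}

\title{The Matrix Ansatz, Schubert Polynomials, and Signed Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a multispecies exclusion process with open boundaries in which the hopping, entrance and exit rates all depend on the species. Its states are signed permutations. We give a matrix product formula for every steady state probability, and we show that each one is a multiple of the equivariant class of a variety of skew forms. It follows that all of them are nonnegative combinations of Schubert polynomials. This is the open boundary counterpart of the positivity that Lam and Williams conjectured on a ring.
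\end{abstract}

\maketitle

\section{Introduction}

Once denominators are cleared, the steady state probabilities of an exclusion process are often polynomials with nonnegative coefficients. For one species and open boundaries, this is explained by the Matrix Ansatz and by tableaux, as surveyed by Corteel, Josuat-Verg\`es and Williams \cite{CJW11}. For many species on a ring, Lam and Williams \cite{LaWi12} observed a much stronger positivity, in the basis of Schubert polynomials. We show here that the stronger positivity also occurs with open boundaries. We obtain:
\begin{itemize}
\item an integrable Markov chain on the signed permutations of size $n$, with $2n+1$ parameters, which refines the open TASEP;
\item an explicit formula for each of its $2^nn!$ steady state probabilities;
\item a variety attached to each state, from which Schubert positivity follows.
\end{itemize}

\subsection{The open TASEP}
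In the totally asymmetric exclusion process (TASEP) on $n$ sites, particles enter on the left at rate $\alpha_0$, hop to the right at rate $1$, and leave on the right at rate $\beta_0$. Derrida, Evans, Hakim and Pasquier \cite{DEHP93} wrote its stationary measure as a product of matrices satisfying
\[
DE=D+E,\qquad \alpha_0\langle W|E=\langle W|,\qquad \beta_0D|V\rangle=|V\rangle .
\]
These products count permutation tableaux with no superfluous $1$; see \cite{CJW11}. Multispecies versions have been studied through Koornwinder polynomials \cite{CGGW16}, random walks in affine Weyl groups \cite{AALP23}, and type C multiline queues \cite{MaVa26}. In those models the bulk rates do not depend on the species.

\subsection{Schubert polynomials and the ring}
Let $\partial_i$ be the divided difference in $x_i$ and $x_{i+1}$. The Schubert polynomials $\Sch_u$, for $u\in S_\infty$, form a basis of $\mathbb{Z}[x_1,x_2,\dots]$ and have nonnegative coefficients. The coefficient of $\Sch_u$ in a polynomial $f$ is the constant term of $\partial_uf$, where $\partial_u$ is the product of the $\partial_i$ along a reduced word of $u$ \cite{Mac91}.

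Lam and Williams put $n$ distinct particles on a ring, and let $a$ overtake $b>a$ at rate $x_a$. They conjectured that the normalized stationary weights are sums of Schubert polynomials. A multiline queue formula was proposed in \cite{AyLi14} and proved in \cite{ArMa13}. Cantini \cite{Can16} extended the rates to $\tau_a-\nu_b$ and derived exchange equations. Kim and Williams \cite{KiWi23} used these equations to factor the weights of the evil-avoiding states, and asked whether each weight is the class of a variety. All of this concerns the ring, which we do not treat here.

\subsection{An open chain with species-dependent rates}
Fix $n\ge2$. We use the letters $1,\dots,2n$ and write $\bar a=2n+1-a$. A letter is \emph{barred} if it exceeds $n$. Let $B_n$ be the set of \emph{signed permutations}, that is, of words $w=w_1\cdots w_n$ containing exactly one of $a,\bar a$ for each $a\le n$. Put $\id=12\cdots n$.

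\begin{definition}\label{def:chain}
The \emph{inhomogeneous open TASEP} is the continuous time Markov chain on $B_n$ with parameters $x_1,\dots,x_{2n-1},\alpha,\beta$ and the following transitions.
\begin{itemize}
\item At place $0$: if $w_1=\bar a$ with $a\le n$, it becomes $a$ at rate $x_a+\alpha$.
\item At place $i$, for $0<i<n$: if $w_iw_{i+1}=ab$ with $a<b$, it becomes $ba$ at rate $x_a+x_{\bar b}$.
\item At place $n$: if $w_n=a\le n$, it becomes $\bar a$ at rate $x_a+\beta$.
\end{itemize}
\end{definition}

The bulk rates are Cantini's, with $\tau_a=x_a$ and $\nu_b=-x_{\bar b}$. To our knowledge the chain with these boundaries is new. Think of unbarred letters as particles and of barred letters as holes. When $x_1=\dots=x_n=\frac12$, they perform the open TASEP with $\alpha_0=\frac12+\alpha$ and $\beta_0=\frac12+\beta$.

We will see that the chain is irreducible. Let $(\psi_w)$ be its stationary measure, normalized by
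\begin{equation}\label{norm}
\psi_\id=\prod_{\substack{a<b\\ a+b\le 2n}}(x_a+x_b)^{2n-a-b}\ \prod_{a=1}^n(x_a+\alpha)^{n+1-a}(x_a+\beta)^{n-a}.
\end{equation}
The bulk exponents are those used on the ring in \cite{LaWi12,Can16}: the rate of $ab\to ba$ occurs $b-a-1$ times. Our main result is the following.

\begin{theorem}\label{main}
For every $n$ and every $w\in B_n$,
\[
\psi_w=\sum_{u\in S_\infty}c_{w,u}(\alpha,\beta)\,\Sch_u(x_1,x_2,\dots),
\]
where the $c_{w,u}$ are polynomials with nonnegative integer coefficients. More precisely:
\begin{enumerate}
\item $\psi_w$ is a positive integer multiple of the equivariant class of an irreducible Borel-stable variety, whose points are tuples of skew forms, linear forms and scalars;
\item for every $u\in S_\infty$, the divided difference $\partial_u\psi_w$ is a polynomial with nonnegative integer coefficients in the linear forms $x_a+x_b$ $(a<b)$, $x_a+\alpha$, $x_a+\beta$ and $\alpha+\beta$.
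\end{enumerate}
\end{theorem}

As an example, take $n=2$ and put $A=(x_1+\alpha)(x_2+\alpha)$. Then
\begin{align*}
\psi_{12}&=A\,(x_1+\alpha)(x_1+\beta)\,\Sch_{132},\\
\psi_{\bar12}&=A\,(x_1+\beta)\,\Sch_{132}\,(\Sch_{1243}+\beta),\\
\psi_{2\bar1}&=A\,(x_1+\beta)(\Sch_{132}+\alpha+\beta)(\Sch_{1243}+\beta),\\
\psi_{21}&=A\,\big(\Sch_{15234}+\Sch_{1432}+\Sch_{2341}+(\alpha+\beta)\Sch_{132}\Sch_{1243}+\alpha\beta\,\Sch_{132}\big).
\end{align*}
The other four weights are obtained from the reflection $w\mapsto w^*=\bar w_n\cdots\bar w_1$, which exchanges $\alpha$ and $\beta$. The last factor of $\psi_{21}$ is $x_1+x_2$ times a polynomial that is not Schubert positive. So the positivity cannot be seen one irreducible factor at a time.

The plan is as follows. In Section~\ref{sec:signed} we build each signed permutation by a canonical sequence of moves. In Section~\ref{sec:exchange} we add spectral parameters and establish exchange equations. In Section~\ref{sec:matrix} we solve them along the moves, which gives the matrix product formula (Theorem~\ref{formula}). In Section~\ref{sec:skew} we recognize this formula as an integral over a tower of projective bundles, and prove Theorem~\ref{main}.

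\section{Signed permutations}\label{sec:signed}

\subsection{Routes}
A \emph{back step} is a transition run in reverse. It bars the first letter, or puts two adjacent letters in increasing order, or unbars the last letter. We group back steps into two kinds of moves. In both, the first letter $a$ is unbarred, and we call it the \emph{mover}.
\begin{itemize}
\item A \emph{long move of rank $f$} applies to a word $a\,w_2\cdots w_f\,(f+1)\cdots n$ with no barred letter. The mover is barred, carried to position $n$, unbarred, and carried back to position $f$. The result is $w_2\cdots w_f\,a\,(f+1)\cdots n$.
\item A \emph{short move to position $\rho$} applies to a word whose first $\rho$ letters are unbarred. The mover is barred and carried to position $\rho$.
\end{itemize}

Let $w\in B_n$ have its barred letters in positions $\rho_1>\dots>\rho_d$. Let $\sigma\in S_n$ be the word $\bar w_{\rho_1}\cdots\bar w_{\rho_d}$ followed by the unbarred letters of $w$, in order. Long moves rotate prefixes. So there are unique integers $0\le c_f<f$ such that $c_2$ long moves of rank $2$, then $c_3$ of rank $3$, and so on up to rank $n$, turn $\id$ into $\sigma$. Short moves to positions $\rho_1,\dots,\rho_d$ then turn $\sigma$ into $w$. We call this sequence of moves the \emph{route} of $w$. Since $c_f<f$, the mover of a long move of rank $f$ is smaller than $f$.

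Routes show that every state leads to $\id$ in the chain. Reading words backwards reverses all transitions, so $n\cdots21$ leads to every state. Since $\id$ leads to $n\cdots 21$, the chain is irreducible.

\subsection{Statistics along a route}
Suppose that the route of $w$ has $\ell$ moves, with movers $a_1,\dots,a_\ell$. At move $j$, a letter other than the mover is \emph{new} if it has never been a mover, and \emph{old} otherwise. The \emph{date} of an old letter is the index of its latest move.

\begin{definition}
Put $m_j=|\{a_1,\dots,a_j\}|$ and $g_j=2n+1-m_j$. For a long move of rank $f$, put $h_j=f$ and $k_j=1$. For a short move to position $\rho$, let $h_j-n-1$ and $k_j-1$ be the numbers of new and of old letters to the right of position $\rho$.
\end{definition}

For example, the route of $\bar1\bar2$ is $12,\ 21,\ 1\bar2,\ \bar1\bar2$, and the triples $(m_j,h_j,k_j)$ are $(1,2,1)$, $(2,3,1)$, $(2,3,2)$.

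\begin{lemma}\label{stats}
At move $j$, the new letters are $m_j+1,\dots,n$, and they appear in increasing order. The old letters have dates $j-m_j+1,\dots,j-1$, and those which the mover passes on its way to the right have dates $j-m_j+1,\dots,j-k_j$. Moreover,
\begin{equation}\label{mono}
m_j\le m_{j+1}\le m_j+1,\qquad h_j\le h_{j+1},\qquad 1\le k_j\le m_j\le h_j\le g_j,
\end{equation}
and for each $j<\ell$, either $k_j=1$ or $k_{j+1}>k_j$.
\end{lemma}

\begin{proof}
A move preserves the relative order of the letters other than the mover. A long move leaves the mover to the right of all letters that have moved before. Hence, among the unbarred letters, those that have not moved appear in increasing order, and the others appear in order of their dates. Barred letters have later dates than unbarred ones, and are never passed. The mover is the leftmost letter, so it is either the smallest letter that has not moved or the letter with the earliest date. The statements about new and old letters follow by induction.

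For a long move we have $m_j\le h_j\le n<g_j$, and the ranks increase weakly along the route. For a short move, $m_j<n+1\le h_j\le n+1+(n-m_j)=g_j$. After a short move, the mover and all letters to its right stay in place for ever, and they lie to the right of where the next mover stops. This gives $h_{j+1}\ge h_j$ and $k_{j+1}>k_j$ when move $j$ is short.
\end{proof}

\subsection{The product of the rates}
Let $\eta_w$ be $\psi_\id$ divided by the product of the rates of all the back steps in the route of $w$.

\begin{lemma}\label{eta}
Suppose that $w$ contains the unbarred letter $n$. Then
\[
\eta_w=\prod_{a<b}(x_a+x_b)^{e_{ab}}\prod_a(x_a+\alpha)^{e_a}(x_a+\beta)^{e'_a},
\]
where the exponents are nonnegative and weakly decreasing in each index.
\end{lemma}

\begin{proof}
Extend a state to a bi-infinite word by $w_{1-l}=\bar w_l$ and $w_{l+2n}=w_l$. A back step at place $i$ exchanges positions $l$ and $l+1$ for all $l\equiv\pm i \pmod{2n}$, and the smaller letter always goes to the left. For $1\le c\le 2n$, follow the copy of $c$ that starts in position $c$, and let $p_c$ be its final position. For $a<b$, the number of back steps that exchange $a$ and $b$ is then
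\[
\kappa_{ab}=\lfloor (p_b-p_a)/2n\rfloor .
\]

Two unbarred letters $a<b$ are exchanged only during the return of a long move, whose rank $f$ satisfies $a<f<b$. The letter $n$ is never a mover. With the mirror symmetry, this gives $\kappa_{c,c+1}=0$ for all $c<2n$. So the numbers $d_c=1-(p_{c+1}-p_c)/2n$ are positive, and
\[
\epsilon_{ab}:=b-a-1-\kappa_{ab}=\lfloor d_a+\dots+d_{b-1}\rfloor
\]
is nonnegative and increases weakly with the interval $[a,b]$.

For $a<b$ and $a+b\le2n$, the rate $x_a+x_b$ is used $\kappa_{a\bar b}$ times, so $e_{ab}=\epsilon_{a\bar b}$. For $a+b>2n$ we have $e_{ab}=0$. A letter $a\le n$ changes sign $\kappa_{a\bar a}=2n-2a-\epsilon_{a\bar a}$ times, alternately on the left and on the right, starting on the left. Hence $e_a=1+\lfloor\epsilon_{a\bar a}/2\rfloor$ and $e'_a=\lceil\epsilon_{a\bar a}/2\rceil$ for $a\le n$. Both vanish for $a>n$.
\end{proof}

\section{Exchange equations}\label{sec:exchange}

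We now deform the stationary measure by spectral parameters. The method is that of Di Francesco and Zinn-Justin \cite{DFZJ05}. Up to a change of variables, the bulk operators below and their braid relation are due to Cantini \cite{Can16}.

Let $\K=\mathbb{Q}(x,\alpha,\beta)$ and $\mathbb{L}=\K(z_1,\dots,z_n)$. For $0<i<n$, let $s_i$ exchange $z_i$ and $z_{i+1}$. Let $s_0$ and $s_n$ change the signs of $z_1$ and $z_n$, respectively. To each transition $w\to w'$ at place $i$, with rate $r$, we attach two polynomials $\zeta_i$ and $p$:
\[
\begin{array}{c|c|c|c|c}
\text{place}&\text{transition}&r&\zeta_i&p\\ \hline
0&\bar a\to a&x_a+\alpha&2z_1&(1-x_az_1)(1-\alpha z_1)\\
0<i<n&ab\to ba&x_a+x_{\bar b}&z_{i+1}-z_i&(1+x_{\bar b}z_i)(1-x_az_{i+1})\\
n&a\to\bar a&x_a+\beta&-2z_n&(1+x_az_n)(1+\beta z_n)
\end{array}
\]
Put $\delta_if=(f-s_if)/\zeta_i$. In each case $\delta_ip=-r$. The \emph{exchange equations} for a vector $(\Psi_w)_{w\in B_n}$ are
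\begin{equation}\label{exch}
r\,\Psi_w=p\,\delta_i\Psi_{w'}\qquad\text{for every transition }w\to w'.
\end{equation}
They imply that $\Psi_w/p$ is $s_i$-invariant. They also compute $\Psi_w$ from $\Psi_{w'}$, so they proceed by back steps.

For $\theta\in\K^n$, put $\xi_a=x_a$ and $\xi_{\bar a}=\theta_a$ for $a\le n$, and define
\[
G_w^\theta=\prod_{l}(1+\beta z_l)\ \prod_{k,l}(1+\xi_{w_k}z_l)\ \prod_{k<l}(1-\xi_{w_k}z_l)(1+\xi_{\bar w_l}z_k),
\]
where $k$ and $l$ run from $1$ to $n$. By inspection,
\begin{align}
G^\theta_w&=(1+\xi_{\bar w_{i+1}}z_i)(1-\xi_{w_i}z_{i+1})\,H_i\qquad(0<i<n),\label{F1}\\
G^\theta_w&=(1+\xi_{w_n}z_n)(1+\beta z_n)\,H_n,\label{F2}
\end{align}
where $H_i$ is $s_i$-invariant and is unchanged by a transition at place $i$. Let $G$ be $G_\id^\theta$ with $\theta_a=x_{\bar a}$ for $a\geq 2$; the entry $\theta_1$ does not occur in it.

\begin{proposition}\label{exist}
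The exchange equations have a solution in polynomials in $z$ with $\Psi_\id=\psi_\id\,G$. It satisfies $\Psi_w(0)=\psi_w$ for all $w$.
\end{proposition}

We need a braid relation first. The transitions at two places $i\ne j$ split $B_n$ into orbits of a dihedral group, of order $2m$ with $m\in\{2,3,4\}$. Each orbit consists of two directed paths of length $m$ from a source to a sink.

\begin{lemma}\label{braid}
The products of the operators $r^{-1}p\,\delta$ along the two paths are equal.
\end{lemma}

\begin{proof}
The two paths use the same rates, so we omit them. If $m=2$, the operators involve disjoint variables and commute. Otherwise we renumber the sites and use the following consequence of the Leibniz rule and $\delta_j^2=0$:
\begin{equation}\label{slide}
\delta_j\,\delta_i\,L\,\delta_j=\delta_j\,(s_iL)\,\delta_i\,\delta_j\qquad\text{if }\deg L\le1 .
\end{equation}
For a letter $c$, write $c_k=1+x_cz_k$ and $c_k^-=1-x_cz_k$. Also write $\beta_k=1+\beta z_k$.

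For $m=3$ the source is $abc$ with $a<b<c$, and the two products are
\[
\bar b_1a_2^-\delta_1\cdot\bar c_2a_3^-\delta_2\cdot\bar c_1b_2^-\delta_1
\qquad\text{and}\qquad
\bar c_2b_3^-\delta_2\cdot\bar c_1a_2^-\delta_1\cdot\bar b_2a_3^-\delta_2 .
\]
Move invariant factors to the left and apply \eqref{slide} once. Both products become $\bar b_1\bar c_1\bar c_2a_2^-a_3^-b_3^-\,\delta_1\delta_2\delta_1$.

For $m=4$ at the right boundary, the source is $ab$ with $a<b\le n$, and $\delta_2$ is the boundary operator. Put $S=b_1b_2\beta_1\beta_2$. The first product is
\[
b_2\beta_2\delta_2\cdot b_1a_2^-\delta_1\cdot a_2\beta_2\delta_2\cdot a_1\bar b_2^-\delta_1
=a_1a_2a_2^-b_1b_2\beta_2\;\delta_2\delta_1\beta_2\delta_2\bar b_2^-\delta_1
=a_1a_2a_2^-\bar b_1S\;\delta_2\delta_1\delta_2\delta_1,
\]
by three applications of \eqref{slide}. In the second product we use $\delta_1b_2\beta_2\delta_2=S\,\delta_1\delta_2(b_1\beta_1)^{-1}$ and move invariant factors to the left:
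\[
\bar b_1a_2^-\delta_1\cdot a_2\beta_2\delta_2\cdot a_1b_2^-\delta_1\cdot b_2\beta_2\delta_2
=a_1a_2a_2^-\bar b_1S\;\delta_1b_2^-\delta_2\beta_2\delta_1\delta_2\,(b_1\beta_1)^{-1}.
\]
Three applications of \eqref{slide} give $\delta_1b_2^-\delta_2\beta_2\delta_1\delta_2=\delta_1\delta_2\delta_1\delta_2\,b_1\beta_1$. So the two products agree, by the braid relation for divided differences.

The left boundary follows from the symmetry $w\mapsto w^*$, $z_l\mapsto-z_{n+1-l}$, $\alpha\leftrightarrow\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $R_i$ be the matrix on $\mathbb{L}^{B_n}$ which performs each transition at place $i$ with ``probability'' $r\zeta_i/s_ip$, and otherwise stays put. Put $S_i=R_is_i$. Since $s_ip=p+r\zeta_i$, the map $S_i$ acts as $s_i$ on $\Psi_w/p$ and on $\Psi_w+\Psi_{w'}$, for each transition $w\to w'$ at place $i$. Hence $S_i^2=1$, and $S_i\Psi=\Psi$ is equivalent to \eqref{exch} at place $i$.

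Consider a dihedral orbit for places $i$ and $j$. By Lemma~\ref{braid}, every $f\in\mathbb{L}$ is the component at the sink of a vector supported on this orbit and fixed by $S_i$ and $S_j$. The $2m$ components of this vector are related to the $2m$ dihedral images of $f$ by an invertible triangular matrix. By the linear independence of field automorphisms, these vectors span the space of the orbit over $\mathbb{L}$. The $\mathbb{L}$-linear map $(S_iS_j)^m$ fixes them, so it is the identity. Thus the $S_i$ define an action of the affine Weyl group of type $C_n$. Its translations form an abelian normal subgroup, which acts $\mathbb{L}$-linearly and preserves the sum of the components.

The translation $T=S_0S_1\cdots S_n\cdots S_1$ is a product of matrices $R_i$ with transformed variables, in which each $\zeta_i$ is replaced by $2z_1$ or by some $z_1\pm z_l$ with $l>1$. Take positive parameters and $z=(\varepsilon,0,\dots,0)$, with $\varepsilon>0$ small. Then all the probabilities lie strictly between $0$ and $1$, so $T$ is an irreducible stochastic matrix at this point. It follows that the fixed space of $T$ over $\mathbb{L}$ is a line, spanned by a vector $P$ whose components sum to $1$. Every translation commutes with $T$ and preserves sums, so it fixes $P$. By normality, $S_iP$ is also fixed by $T$, and its sum is $1$. Hence $S_iP=P$, and $P$ satisfies \eqref{exch}.

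Each $P_w$ is computed from $P_\id$ along the route of $w$, so $P_\id\neq0$. The state $\id$ has a transition at each of the places $1,\dots,n$. By \eqref{exch}, \eqref{F1} and \eqref{F2}, the ratio $G/P_\id$ is invariant under $s_1,\dots,s_n$, hence under $s_0$ as well. So $\Psi=\psi_\id(G/P_\id)P$ satisfies \eqref{exch}. Following routes again, we see that all its components are polynomials in $z$.

Finally, for a transition $w\to w'$ at place $i$, equation \eqref{exch} gives
\[
(\delta_i\Psi_{w'})(0)=r\Psi_w(0)=-(\delta_i\Psi_w)(0).
\]
Every polynomial $f$ satisfies $\sum_{i=0}^n(\delta_if)(0)=0$, as one checks on $f=z_l$. For $f=\Psi_w$, this is the balance equation of the chain at $w$. Since $G(0)=1$, we conclude that $\Psi_w(0)=\psi_w$.
\end{proof}

\section{A matrix product formula}\label{sec:matrix}

We insert $\beta$ in the middle of the list of parameters, and write
\[
(y_1,\dots,y_{2n})=(x_1,\dots,x_n,\beta,x_{n+1},\dots,x_{2n-1}).
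\]
For a sequence $b=(b_1,\dots,b_\ell)$, let $b[j,k]=\{b_{j-k+1},\dots,b_j\}$. Given $w$, call $b$ \emph{admissible} if, for each $j$, we have $1\le b_j\le h_j$ and the entries $b_{j-m_j+1},\dots,b_j$ are distinct.

\begin{theorem}\label{formula}
For every $w\in B_n$ we have $\psi_w=\eta_w\Phi_w$, where
\begin{equation}\label{Phi}
\Phi_w=\sum_{b\ \mathrm{admissible}}\ \prod_{j=1}^{\ell}\ (y_{b_j}+\alpha)\,
\frac{\displaystyle\prod_{c\le g_j,\ c\notin b[j,k_j]}(y_{b_j}+y_c)}
{\displaystyle\prod_{c\le h_j,\ c\notin b[j,m_j]}(y_{b_j}-y_c)} .
\end{equation}
\end{theorem}

The $j$th factor depends only on the last $m_j$ indices chosen. So $\Phi_w=\langle W|M_1\cdots M_\ell|V\rangle$, with one finite matrix for each move, indexed by lists of distinct integers.

To prove the theorem, we show that the exchange operators act on the products $G^\theta_w$ by changing $\theta$. We work in $\K[[z]]$ modulo the ideal $I$ generated by the elementary symmetric functions of positive degree in $z_1^2,\dots,z_n^2$. The operators $p\,\delta_i$ preserve $I$, and constant terms are well defined modulo $I$.

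\begin{lemma}\label{act}
Let $w\to w'$ be a transition at place $i$.
\begin{enumerate}
\item If it is $ab\to ba$, and if $\xi_a=x_a$ and $\xi_{\bar b}=x_{\bar b}$, then $p\,\delta_iG^\theta_{w'}=-(\xi_b+\xi_{\bar a})\,G^\theta_w$.
\item If $i=n$ and it is $a\to\bar a$, then $p\,\delta_nG^\theta_{w'}=-(\theta_a+\beta)\,G^\theta_w$.
\item Suppose that $i=0$ and it is $\bar a\to a$. Let $Y$ be the multiset consisting of $\beta,x_1,\dots,x_n$ and the $\theta_c$ for $c\ne a$. Suppose that deleting pairs $\{y,-y\}$ from $Y$ leaves a set $Q$ of distinct nonzero elements. Then
\[
p\,\delta_0G^\theta_{w'}\equiv\sum_{v\in Q}(v+\alpha)\prod_{y\in Q\setminus\{v\}}\frac{v+y}{v-y}\ G_w^{\theta(v)}\pmod I,
\]
where $\theta(v)$ is obtained from $\theta$ by replacing $\theta_a$ with $-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow directly from \eqref{F1} and \eqref{F2}. For the third, write $z=z_1$ and $F(z)=\prod_{y\in Y}(1+yz)$. There is a polynomial $H$ in $z_2,\dots,z_n$, independent of $v$, such that
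\[
G^\theta_{w'}=H\,F(z)\prod_{l>1}(1-x_a^2z_l^2),\qquad
G_w^{\theta(v)}=H\,F(z)\,\frac{1-vz}{1+x_az}\prod_{l>1}(1-v^2z_l^2).
\]
For any scalar $c$ we have $\prod_{l>1}(1-c^2z_l^2)\equiv(1-c^2z^2)^{-1}$. After division by $HF(z)/(1+x_az)$, the claim therefore reduces to
\[
\frac{1-\alpha z}{2z}\Big(1-\prod_{y\in Q}\frac{1-yz}{1+yz}\Big)
=\sum_{v\in Q}\frac{v+\alpha}{1+vz}\prod_{y\in Q\setminus\{v\}}\frac{v+y}{v-y}.
\]
The left side is regular at $z=0$. It vanishes at infinity, because $|Y|=2n$ and so $|Q|$ is even. The right side is its partial fraction expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
By Proposition~\ref{exist}, $\psi_w/\eta_w$ is the constant term of the polynomial obtained from $G$ by applying the operators $p\,\delta_i$ along the route of $w$. We claim that, after $j$ moves, this polynomial is congruent to a sum over admissible $(b_1,\dots,b_j)$. Each term is the product of the first $j$ factors in \eqref{Phi}, times $G^\theta$ of the current word. Here $\theta_a=x_{\bar a}$ if $a$ has not moved, and $\theta_a=-y_{b_i}$ if the latest move of $a$ is the $i$th. Since $G^\theta(0)=1$, the claim for $j=\ell$ is the theorem.

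Assume the claim for $j-1$, and let $a=a_j$. By Lemma~\ref{stats}, the multiset $Y$ consists of $y_1,\dots,y_{g_j}$ and of the $-y_{b_i}$ for $j-m_j<i<j$. By \eqref{mono}, these $b_i$ are distinct and at most $h_j\le g_j$. So Lemma~\ref{act}(3) applies to the first back step. It chooses an index $b_j\le g_j$ different from these $b_i$, and it sets $\theta_a=-v$ with $v=y_{b_j}$. The coefficient is
\begin{equation}\label{res}
(v+\alpha)\prod_{c\le g_j,\ c\notin b[j,m_j]}\frac{v+y_c}{v-y_c}.
\end{equation}

The remaining back steps of the move only contribute scalars.
\begin{itemize}
\item When $\bar a$ passes an unbarred letter $q$, Lemma~\ref{act}(1) gives $v-\theta_q$. This is $v-x_{\bar q}$ if $q$ is new, and $v+y_{b_i}$ if $q$ has date $i$.
\item When $\bar a$ is unbarred on the right, Lemma~\ref{act}(2) gives $v-\beta$.
\item When $a$ returns past a letter $q>f$, that letter is new. So Lemma~\ref{act}(1) applies, and gives $v-x_q$.
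\end{itemize}
By Lemma~\ref{stats}, for both kinds of move the product of these scalars is
\[
\prod_{h_j<c\le g_j}(v-y_c)\ \prod_{j-m_j<i\le j-k_j}(v+y_{b_i}).
\]
It vanishes if $b_j>h_j$. Otherwise its product with \eqref{res} is the $j$th factor of \eqref{Phi}.
\end{proof}

As a first application, we check that the normalization \eqref{norm} respects the reflection.

\begin{proposition}\label{reflect}
For all $w\in B_n$ we have $\psi_{w^*}(x,\alpha,\beta)=\psi_w(x,\beta,\alpha)$.
\end{proposition}

\begin{proof}
The map $w\mapsto w^*$, together with $\alpha\leftrightarrow\beta$, preserves the chain. So it suffices to treat $w=\id$. The route of $\id^*=\bar n\cdots\bar1$ consists of $n$ short moves, with $m_j=k_j=j$ and $h_j=n+1$. Let
\[
Q_j(v)=(v+\alpha)\prod_{n+1<c\le 2n+1-j}(v+y_c)\quad(j\le n),\qquad Q_{n+1}=1 .
\]
Then $Q_j$ is monic of degree $n+1-j$, so \eqref{Phi} gives
\[
\Phi_{\id^*}=\det\big(Q_j(y_c)\big)_{j,c\le n+1}\prod_{c<c'\le n+1}\frac{y_c+y_{c'}}{y_c-y_{c'}}
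=\prod_{a<b\le n}(x_a+x_b)\prod_{a\le n}(x_a+\beta).
\]
The product of the rates along the route is $\prod_{a<b\le n}(x_a+x_b)\prod_{a\le n}(x_a+\alpha)$. Hence
\[
\psi_{\id^*}=\psi_\id\prod_{a\le n}\frac{x_a+\beta}{x_a+\alpha},
\]
which is \eqref{norm} with $\alpha$ and $\beta$ exchanged.
\end{proof}

\section{Skew forms and Schubert polynomials}\label{sec:skew}

The terms of \eqref{Phi} have denominators and signs. We now show that they are the fixed point contributions to the class of a variety. Our construction is a lattice version of the resolutions of degeneracy loci by Kempf and Laksov \cite{KeLa74} and Kazarian \cite{Kaz00}. Stationary weights were realized as equivariant classes, for the Brauer loop model, by Knutson and Zinn-Justin \cite{KnZJ07}. We refer to \cite{AnFu24} for equivariant cohomology and the localization formula.

\subsection{Effective polynomials}
Fix $N\geq 2n-1$. Let $U=\C^N$, with its standard flag $U_1\subset U_2\subset\cdots$, and let $\C_\alpha$ and $\C_\beta$ be two lines. Let $\sB$ be the upper triangular subgroup of $GL(U)$, times $(\C^*)^2$. Its maximal torus has weights $-x_1,\dots,-x_N$ on $U$, and $-\alpha$ and $-\beta$ on the two lines.

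\begin{definition}
Let $E$ be a direct sum of copies of $\bigwedge^2U$, $U\otimes\C_\alpha$, $U\otimes\C_\beta$ and $\C_\alpha\otimes\C_\beta$. Let $X$ be a smooth irreducible projective $\sB$-variety, and let $\cM\subset X\times E$ be a $\sB$-equivariant subbundle. A polynomial of the form $\int_Xe(\cM^*)$, where $e$ is the equivariant Euler class, is called \emph{effective}.
\end{definition}

\begin{lemma}\label{eff}
Products of effective polynomials are effective. If $f$ is effective, so is $\partial_if$ for $i<N$. An effective polynomial is a nonnegative integer multiple of the class of an irreducible $\sB$-stable subvariety of $E^*$. In particular, it is a polynomial with nonnegative integer coefficients in the weights of $E^*$.
\end{lemma}

\begin{proof}
For products, take the product of the varieties and the direct sum of the bundles.

Let $\mathsf{P}\supset\sB$ be the $i$th minimal parabolic subgroup. It acts on $E$, so $\mathsf{P}\times^\sB\cM$ is a subbundle of $(\mathsf{P}\times^\sB X)\times E$. The tangent weights of $\mathsf{P}/\sB=\mathbb{P}^1$ at its two fixed points are $\pm(x_i-x_{i+1})$. By localization, the new integral is $\partial_if$.

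The annihilator $\cM^\perp\subset X\times E^*$ is irreducible, and it is the transverse zero locus of the tautological section of $\cM^*$. So $\int_Xe(\cM^*)$ is the pushforward of $[\cM^\perp]$ under the proper projection to $E^*$. This is the class of the image times the degree of the map, or zero if the dimension drops. Finally, a torus-stable subvariety of $E^*$ has a Gr\"obner degeneration to a union of coordinate subspaces with positive multiplicities. The class of each of these is a product of weights of $E^*$ \cite[Chapter~8]{MiSt05}.
\end{proof}

\subsection{A tower of lattices}

\begin{proposition}\label{tower}
For every $w\in B_n$, the expression $\Phi_w$ is an effective polynomial.
\end{proposition}

\begin{proof}
Put $V_c=U_c$ for $c\le n$, and $V_c=U_{c-1}\oplus\C_\beta$ for $n<c\le2n$. This is a $\sB$-stable complete flag in $V=V_{2n}$, and $V_c/V_{c-1}$ has weight $-y_c$. Let $\mathcal{O}=\C[[t]]$, where $\sB$ acts trivially on $t$. For an $\mathcal{O}$-lattice $\Lambda\subset V((t))$, write $\Lambda^c=\Lambda\cap V_c((t))$.

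\emph{The variety.} Let $X$ be the set of chains of lattices $V[[t]]=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_\ell$ such that
\[
\Lambda_j=\Lambda_{j-1}\oplus\C v_j\qquad\text{for some }v_j\in t^{-1}\Lambda_{j-m_j}^{h_j}.
\]
By \eqref{mono}, both $j-m_j$ and $h_j$ are weakly increasing. It follows by induction that $t\Lambda_j\subset\Lambda_{j-m_j}$, and that $\Lambda_j=\Lambda_0+\Lambda_j^c$ for all $c\ge h_j$. So the choice of $\Lambda_j$ is the choice of a line $L_j\cong\Lambda_j/\Lambda_{j-1}$ in
\[
\mathcal{H}_j=t^{-1}\Lambda_{j-m_j}^{h_j}\big/\Lambda_{j-1}^{h_j},
\]
which has constant dimension $h_j-m_j+1\ge1$. Thus $X$ is a $\sB$-equivariant tower of projective bundles.

At a torus fixed point, write $-y_{b_j}$ for the weight of $L_j$. For $c\ge h_j$, the space $\Lambda_j^c/t\Lambda_j^c$ has weights $-y_1,\dots,-y_c$. If $t\Lambda_j\subset\Lambda_i\subset\Lambda_j$, the weights of the subspace $\Lambda_i^c/t\Lambda_j^c$ are obtained by removing $-y_{b_{i+1}},\dots,-y_{b_j}$. In particular each $\mathcal{H}_j$ has distinct weights, and the fixed points correspond to the admissible sequences $b$. The tangent weights of the $j$th projective bundle are the $y_{b_j}-y_c$ with $c\le h_j$ and $c\notin b[j,m_j]$. These are the denominators in \eqref{Phi}.

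\emph{The bundle.} Inside $(\bigwedge^2V)((t))$, with wedge products taken over $\C((t))$, define $\mathcal{O}$-modules
\[
\cA_0=\Lambda_0\wedge\Lambda_0,\qquad \cA_j=\cA_{j-1}+\Lambda_j^{g_j}\wedge\Lambda_{j-k_j}^{g_j}.
\]
We claim that the wedge product induces an isomorphism
\begin{equation}\label{graded}
L_j\otimes\big(\Lambda_{j-k_j}^{g_j}\big/t\Lambda_j^{g_j}\big)\ \longrightarrow\ \cA_j/\cA_{j-1}.
\end{equation}
Write $g=g_j$ and $i=j-k_j$. Note that $t\Lambda_j\subset\Lambda_i$, because $k_j\le m_j$. We first check that
\begin{equation}\label{incl}
\Lambda_{j-1}^g\wedge\Lambda_i^g\subset\cA_{j-1}.
\end{equation}
This is clear for $j=1$. For $j>1$ we have $g\le g_{j-1}$, and Lemma~\ref{stats} leaves two cases.
\begin{itemize}
\item If $k_j>k_{j-1}$, then $i\le j-1-k_{j-1}$, and \eqref{incl} follows from the definition of $\cA_{j-1}$.
\item If $k_{j-1}=1$, then $\cA_{j-1}$ contains $\Lambda_{j-1}^{g_{j-1}}\wedge\Lambda_{j-2}^{g_{j-1}}$. This equals $\Lambda_{j-1}^{g_{j-1}}\wedge\Lambda_{j-1}^{g_{j-1}}$, since $v_{j-1}\wedge v_{j-1}=0$, so \eqref{incl} holds again.
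\end{itemize}
Since $v_j\wedge v_j=0$, we also have $\Lambda_j^g\wedge t\Lambda_j^g=\Lambda_{j-1}^g\wedge t\Lambda_j^g$, which lies in $\cA_{j-1}$ by \eqref{incl}. Hence \eqref{graded} is well defined. It is surjective by construction.

For injectivity, choose an $\mathcal{O}$-basis $f_1,\dots,f_{2n}$ of $\Lambda_{j-1}$ with $f_1=tv_j$. Let $v\in\Lambda_i^g$ satisfy $v_j\wedge v\in\cA_{j-1}$. As $\cA_{j-1}\subset\Lambda_{j-1}\wedge\Lambda_{j-1}$, the coordinates of $v$ on $f_2,\dots,f_{2n}$ are divisible by $t$. So $v\in t\Lambda_j$, and therefore $v\in t\Lambda_j^g$. This proves the claim.

It follows that each $\cA_j/\cA_0$ has constant dimension on $X$, and so is a subbundle of the trivial bundle with fibre $t^{-2\ell}\cA_0/\cA_0$. Put
\[
\cM=\big((\Lambda_\ell/\Lambda_0)\otimes\C_\alpha\big)\oplus\big(\cA_\ell/\cA_0\big).
\]
This is an equivariant subbundle of a trivial bundle whose fibre is a sum of copies of $V\otimes\C_\alpha$ and $\bigwedge^2V$. Since $V\subset U\oplus\C_\beta$, this fibre embeds in a space $E$ of the required kind.

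By \eqref{graded}, the weights of $\cM^*$ at the fixed point $b$ are, for each $j$, the weight $y_{b_j}+\alpha$ and the weights $y_{b_j}+y_c$ with $c\le g_j$ and $c\notin b[j,k_j]$. These are the numerators in \eqref{Phi}. The localization formula gives $\int_Xe(\cM^*)=\Phi_w$.
\end{proof}

For example, the route of $w=\bar12\cdots n$ is a single short move. Here $X=\mathbb{P}(V)$, and $\cM^\perp$ imposes that a line lies in the kernel of a skew form on $V$ and in the kernel of a linear form. Its image is cut out by the Pfaffian of the skew form, and $\Phi_w=\beta+x_1+\dots+x_{2n-1}$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reflect}, we may assume that $w$ contains the unbarred letter $n$. Let $u_1,\dots,u_N$ be the standard basis of $U$. By Lemma~\ref{eta}, for each $k\ge1$ the vectors $u_a\wedge u_b$ with $e_{ab}\ge k$ span a $\sB$-stable subspace of $\bigwedge^2U$. In the same way, the exponents $e_a$ and $e'_a$ give $\sB$-stable subspaces of $U\otimes\C_\alpha$ and $U\otimes\C_\beta$. Take $X$ to be a point and $\cM$ the direct sum of all these subspaces. This shows that $\eta_w$ is effective.

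By Theorem~\ref{formula} and Proposition~\ref{tower}, the product $\psi_w=\eta_w\Phi_w$ is effective for every $N\ge2n-1$. It is nonzero because the chain is irreducible, so Lemma~\ref{eff} gives statement (1). Given $u\in S_\infty$, choose $N$ so that $u\in S_N$. By Lemma~\ref{eff}, $\partial_u\psi_w$ is effective. The weights of $E^*$ are $x_a+x_b$, $x_a+\alpha$, $x_a+\beta$ and $\alpha+\beta$, which gives statement (2). Setting all $x_a=0$ in $\partial_u\psi_w$ yields $c_{w,u}(\alpha,\beta)$, which therefore has nonnegative integer coefficients.
\end{proof}

\begin{remark}
Theorem~\ref{formula} also gives the stationary measure when species are repeated or neutral. Partition the letters into intervals, symmetrically under $a\mapsto\bar a$, and take $x_a$ constant on each interval. Identifying the letters in each interval then projects the chain to a Markov chain, whose weights are sums of the $\psi_w$. With two intervals, this is the TASEP of \cite{DEHP93}.
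\end{remark}

\begin{remark}
The proof is geometric, and it gives no combinatorial rule for the $c_{w,u}$. Finding tableaux that count them is an open problem. We also do not claim that the $\psi_w$, normalized by \eqref{norm}, are relatively prime when $n\ge3$.
\end{remark}

\end{document}
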